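\documentclass[11pt,a4paper]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\sem}{\setminus}
\newcommand{\subs}{\subseteq}
\newcommand{\lp}{\mathsf{lp}}
\newcommand{\opt}{\mathsf{opt}}

\title{Constant approximation for node-weighted element-connectivity network design in planar and minor-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
With costs on edges, survivable network design with element-connectivity requirements has a $2$-approximation by iterative rounding, however large the requirements are. With costs on nodes the problem is as hard as {\sc Set Cover}. For planar and minor-free graphs, Demaine, Hajiaghayi, and Klein [ICALP 2009] obtained a constant ratio when the maximum requirement is $k=1$, and Chekuri, Ene, and Vakilian [ICALP 2012] obtained ratio $O(k)$ for general $k$. We remove the dependence on $k$. Node-weighted element-connectivity network design admits approximation ratio $4$ in planar graphs, and ratio $O(h\sqrt{\log h})$ in graphs with no $K_h$ minor. The planar bound holds because every nonzero extreme point of the cut relaxation has a coordinate of value at least $1/4$. An example shows that the value $1/4$ is tight.
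\end{abstract}

\section{Introduction}\label{s:intro}

Let $G=(V,E)$ be an undirected graph, possibly with parallel edges, and let $T\subs V$ be a set of {\bf terminals}. The edges and the non-terminal nodes are the {\bf elements} of $G$, and $N$ denotes the set of elements. Every element $v$ has an integer capacity $u_v\ge1$. For $J\subs N$ and $s,t\in T$, let $\lambda_J(s,t)$ be the maximum number of $st$-paths, with repetitions allowed, that use only elements of $J$ and use each element $v$ at most $u_v$ times. A terminal may lie on any number of paths. We study the following problem.

\begin{center}
\fbox{\begin{minipage}{0.96\textwidth}
\underline{\sc Node-Weighted Survivable Network}\\
{\em Input:} A graph $G$ with terminals $T$, element costs $c_v\ge0$ and capacities $u_v$, and integer requirements $r(s,t)\ge0$ on unordered pairs of distinct terminals.\\
{\em Output:} A min-cost set $J\subs N$ such that $\lambda_J(s,t)\ge r(s,t)$ for all pairs $s,t$.
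\end{minipage}}
\end{center}

We assume that the instance is feasible, and write $k=\max r(s,t)$ and $u=\max u_v$. The case $u=1$ is the node-weighted version of the {\sc Element-Connectivity} problem of Jain, M\u{a}ndoiu, Vazirani, and Williamson \cite{JMVW}. Here $s$ and $t$ must stay connected after the failure of any $r(s,t)-1$ edges and non-terminal nodes. Giving capacity $1$ to edges and capacity $k$ to nodes yields the {\sc Edge-Connectivity} problem. For $k=1$ both coincide with {\sc Node-Weighted Steiner Forest}. Costs on terminals can be ignored, since a terminal with a positive requirement belongs to every solution.

When only edges have costs, the dependence on $k$ was removed in stages. The primal-dual method raises connectivity one unit at a time and gives ratio $O(\log k)$ \cite{GGPSTW,JMVW}. Jain \cite{J} introduced iterative rounding and obtained ratio $2$ for edge-connectivity. Fleischer, Jain, and Williamson \cite{FJW} and Cheriyan, Vempala, and Vetta \cite{CVV} extended this ratio to element-connectivity.

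With node costs, the problem contains {\sc Set Cover} already for $k=1$. Klein and Ravi \cite{KR} gave a matching logarithmic ratio for this case; see \cite{KLLY} for recent work. Nutov \cite{N10,N12} gave ratio $O(k\log|V|)$ for edge-connectivity and for element-connectivity. The logarithm disappears when $G$ excludes a minor. For $k=1$, Demaine, Hajiaghayi, and Klein \cite{DHK} gave a constant ratio in every proper minor-closed class, and Berman and Yaroslavtsev \cite{BY} gave ratio $2.4$ in planar graphs. Chekuri, Ene, and Vakilian \cite{CEV} obtained ratio $O(k)$ in these classes for both types of connectivity, using $k$ primal-dual augmentation phases. To our knowledge, it has remained open whether the ratio can be made independent of $k$, as it can for edge costs, even in planar graphs. We settle this question for element-connectivity.

\begin{theorem}\label{t:planar}
{\sc Node-Weighted Survivable Network} in planar graphs admits approximation ratio $4u$. In particular, node-weighted {\sc Element-Connectivity} in planar graphs admits ratio $4$, for arbitrary requirements.
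\end{theorem}

The planar proof relies on the absence of a $K_{3,3}$ minor. For other minor-closed classes we add one step to the algorithm, and the ratio depends on the following parameter.

\begin{definition}
For an integer $\gamma\ge1$, a graph is {\bf $\gamma$-sparse} if each of its simple minors with $n$ nodes has at most $\gamma n$ edges.
\end{definition}

Graphs with no $K_h$ minor are $\gamma$-sparse with $\gamma=O(h\sqrt{\log h})$ \cite{Ko,Th}.

\begin{theorem}\label{t:minor}
{\sc Node-Weighted Survivable Network} in $\gamma$-sparse graphs admits approximation ratio $18\gamma u$. In particular, node-weighted {\sc Element-Connectivity} in graphs with no $K_h$ minor admits ratio $O(h\sqrt{\log h})$, for arbitrary requirements.
\end{theorem}

Both algorithms are deterministic. For {\sc Edge-Connectivity} the two theorems give ratios $4k$ and $18\gamma k$, of the same order in $k$ as in \cite{CEV}. We do not settle whether that variant has a constant ratio. Its natural relaxation has integrality gap at least $k$ already for two terminals joined by $k-1$ free edges and by one costly node that can carry $k$ paths.

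Known reductions extend the theorems to two related problems. In the {\em prize-collecting} version of {\sc Element-Connectivity}, the requirement of a pair may be dropped by paying a given penalty. In {\sc Vertex-Connectivity}, the $st$-paths must be internally disjoint, also at terminals.

\begin{corollary}\label{c:appl}
Let $\rho=4$ for planar graphs and $\rho=18\gamma$ for $\gamma$-sparse graphs. With costs on nodes and edges, prize-collecting {\sc Element-Connectivity} admits ratio $\rho+1$, and {\sc Vertex-Connectivity} admits ratio $O(\rho k^3\log|T|)$ by a randomized algorithm.
\end{corollary}

Our analysis resembles the counting scheme that Nutov \cite{N25} used for covers of pliable set families. He represents a solution by the tree of a laminar family and shows that a chain of sets with one child each has bounded weight, whatever its length. Tokens are then passed from the leaves to the root. The tight constant comes from a structural lemma that restricts how extremal configurations can follow one another. We count tokens on the tight sets of an extreme point, rather than on the witness sets of a minimal cover. The new difficulty is that a node, unlike an edge, can be adjacent to many disjoint sets. We show that this costs tokens only where the tree branches, and we bound the loss by a minor of $G$ (Lemmas~\ref{l:planar} and~\ref{l:minor}).

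Several ingredients come from earlier work. Our uncrossing lemma is a variant of those in \cite{J,FJW}. The parity argument in Lemma~\ref{l:tokens} is modeled on Jain's co-requirements \cite{J}. Contracting connected sets in order to use sparsity is the basic step of \cite{DHK,CEV}. Section~\ref{s:minor} uses fractional tokens as in \cite{BKN,NRS}. It also moves the cost of a node to its edges, as is done for hyperedges of bounded size in \cite{ZNI,CR}; we do this during the rounding, according to the fractional degree of the node.

Section~\ref{s:lp} describes the rounding algorithm, reduces Theorem~\ref{t:planar} to a statement about extreme points, and constructs the laminar family. Sections~\ref{s:planar} and~\ref{s:minor} prove Theorems~\ref{t:planar} and~\ref{t:minor}.

\section{Iterative rounding and laminar families}\label{s:lp}

Subdivide every edge of $G$ by a new node that takes the cost and the capacity of that edge. In the resulting graph $G'=(V',E')$ all elements are nodes, and no two terminals are adjacent. The new nodes are {\bf edge elements}, and the members of $V\sem T$ are {\bf node elements}. For $S\subs V'$ let $\Gamma(S)$ be the set of nodes outside $S$ that have a neighbor in $S$. We call $S$ connected if $G'[S]$ is connected, and we write $x(X)=\sum_{v\in X}x_v$. An {\bf $st$-separator} is a set $X\subs N$ such that $G'-X$ has no $st$-path. We use the linear program
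\[
\begin{array}{lll}
\min & \displaystyle\sum_{v\in N}c_vx_v & \\[2mm]
\text{s.t.} & x(X)\ge r(s,t) & \text{for every pair } s,t \text{ and every $st$-separator } X,\\
 & 0\le x_v\le u_v & \text{for every } v\in N .
\end{array}
\]
Let $\lp$ be its optimal value. By the max-flow min-cut theorem, $J$ is a feasible solution if and only if the vector that equals $u_v$ on $J$ and $0$ elsewhere satisfies the constraints. Hence $\lp\le u\cdot\opt$. We will find solutions of cost at most $4\,\lp$ and $18\gamma\,\lp$, respectively. The constraints can be separated by minimum cut computations, so an optimal extreme point can be found in polynomial time \cite{GLS}.

During the rounding, some elements are deleted from $G'$ and some are {\bf fixed} at $x_v=u_v$. The remaining elements are {\bf free}, and $F$ denotes their set. From now on $G'$ is the current graph, and the {\bf residual polytope} is defined by the above constraints for $G'$, with variables $x_v$ for $v\in F$.

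The algorithm for planar graphs starts with $F=N$. While $F\ne\emptyset$, it computes an extreme point $x$ of the residual polytope that minimizes $\sum_{v\in F}c_vx_v$. It then deletes one free element with $x_v=0$, or fixes one free element with $x_v\ge1/4$. At the end it returns the fixed elements.

After either step, the restriction of $x$ to the remaining free elements lies in the new residual polytope. Thus the output is feasible and the residual optimum never increases. Fixing $v$ lowers this optimum by at least $c_vx_v\ge c_v/4$, so the output costs at most $4\,\lp$. Theorem~\ref{t:planar} therefore follows from the next lemma, which says that one of the two steps is always available.

\begin{lemma}\label{l:quarter}
If $G$ is planar and $F\ne\emptyset$, then every extreme point $x$ of the residual polytope has a free element $v$ with $x_v=0$ or $x_v\ge1/4$.
\end{lemma}

Before turning to extreme points, we derive Corollary~\ref{c:appl} from the bound $\rho\cdot\lp$.

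\begin{proof}[Proof of Corollary~\ref{c:appl}]
For the prize-collecting problem we use a relaxation of the type in \cite{HKKN,CEVpc}. Each pair has a variable $z_{st}\in[0,1]$, whose cost is the penalty of the pair. We require an $st$-flow of value $r(s,t)(1-z_{st})$ that sends at most $\min\{x_v,1-z_{st}\}$ through each element $v$. Take an optimal solution and pay the penalty of every pair with $z_{st}\ge1/(\rho+1)$. For every other pair, divide the flow by $1-z_{st}$. This shows that $\min\{1,(1+1/\rho)x\}$ is feasible for the requirements of these pairs. Rounding it costs at most $(\rho+1)\sum_v c_vx_v$.

For {\sc Vertex-Connectivity} we use the reduction of Chuzhoy and Khanna \cite{CK}. It samples $O(k^3\log|T|)$ sets $T_i\subs T$. Each $T_i$ defines an {\sc Element-Connectivity} instance on $G$, with terminal set $T_i$ and the original requirements of the pairs inside $T_i$. Every solution of the original instance is feasible for each of these instances. With high probability, any union of solutions, one for each instance, is feasible for the original instance. Give cost zero to the nodes of $T\sem T_i$ and solve each instance within ratio $\rho$.
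\end{proof}

In the rest of this section $G$ is an arbitrary graph, $F\ne\emptyset$, and $x$ is an extreme point with $0<x_v<1$ for all $v\in F$. Thus $x$ is positive on every element of $G'$. For $S\subs V'$ put
\[
\partial S=\Gamma(S)\cap F,\qquad f(S)=x(\partial S).
\]
A connected set $S$ is {\bf tight} if $\Gamma(S)\subs N$ and there are terminals $s\in S$ and $t\notin S$ with $x(\Gamma(S))=r(s,t)$. For a tight set $S$ we choose one such pair, and let $S^*$ be the component of $G'-\Gamma(S)$ that contains $t$. The set $\Gamma(S^*)$ is an $st$-separator contained in $\Gamma(S)$. Since $x$ is positive, tightness gives
\begin{equation}\label{e:full}
\Gamma(S^*)=\Gamma(S).
\end{equation}
Note that $S$ and $S^*$ are disjoint and no edge joins them.

\begin{lemma}\label{l:laminar}
There is a family $\LL$ of $|F|$ tight sets with the following properties.
\begin{enumerate}[(i)]
\item The incidence vectors of the sets $\partial S$, $S\in\LL$, form a basis of $\mathbb R^F$.
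\item For any two sets in $\LL$, either one contains the other, or they are disjoint and no edge joins them.
\end{enumerate}
\end{lemma}

\begin{proof}
A {\em separation} is a map $p:V'\to\{-1,0,1\}$ that is nonzero on $T$, such that no edge joins a node of value $1$ to a node of value $-1$. Let $X_p=p^{-1}(0)$, and let $\chi_p$ be the incidence vector of $X_p\cap F$. Let $r(p)$ be the largest requirement of two terminals with opposite values, or $0$ if there are no such terminals. Then $x(X_p)\ge r(p)$, and we call $p$ tight if equality holds. An $st$-separator $X$ with $x(X)=r(s,t)$ gives a tight separation, with value $1$ on the component of $s$ in $G'-X$, value $0$ on $X$, and value $-1$ elsewhere. No free variable is at its bound, so the vectors $\chi_p$ of the tight separations span $\mathbb R^F$.

Let $p\wedge q$ and $p\vee q$ be the pointwise minimum and maximum of two separations. These are separations. At each node they take the same two values as $p$ and $q$, so
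\[
\chi_p+\chi_q=\chi_{p\wedge q}+\chi_{p\vee q},\qquad
x(X_p)+x(X_q)=x(X_{p\wedge q})+x(X_{p\vee q}).
\]
The function $R(Z)=\max\{r(s,t):s\in Z,\ t\in T\sem Z\}$ on subsets of $T$ is symmetric, and it is skew-supermodular \cite{GGPSTW,J}:
\[
R(Y)+R(Z)\le\max\{R(Y\cap Z)+R(Y\cup Z),\ R(Y\sem Z)+R(Z\sem Y)\}.
\]
Hence, if $p$ and $q$ are tight, then after possibly replacing $q$ by $-q$, both $p\wedge q$ and $p\vee q$ are tight.

Call $p$ and $q$ {\em nested} if $\pm p\le\pm q$ for some choice of the two signs. We claim that if $p$ and $q$ are not nested, and a separation $o$ is nested with both, then $o$ is nested with $p\wedge q$ and with $p\vee q$. Replacing $o$ by $-o$ if needed, we have $o\le\alpha p$ for a sign $\alpha$. If $-o\le\beta q$ for a sign $\beta$, then $-\beta q\le\alpha p$, which is excluded. So $o\le\beta q$ for some sign $\beta$. If $\alpha=\beta=1$ then $o\le p\wedge q\le p\vee q$. If $\alpha=\beta=-1$ then $o\le-(p\vee q)\le-(p\wedge q)$. If $\alpha\ne\beta$ then $o\le p\vee q$ and $o\le-(p\wedge q)$. This proves the claim.

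Let $\MM$ be a maximal family of pairwise nested tight separations. Suppose that its vectors do not span $\mathbb R^F$. Among the tight $p$ with $\chi_p$ outside their span, choose one that is nested with the most members of $\MM$. By maximality, some $q\in\MM$ is not nested with $p$. After possibly replacing $q$ by $-q$, both $p\wedge q$ and $p\vee q$ are tight, and the vector of one of them is outside the span. That separation is nested with $q$, and by the claim it is nested with every member of $\MM$ that is nested with $p$. This contradicts the choice of $p$.

Choose $|F|$ members of $\MM$ whose vectors form a basis. Fix a terminal $t_0$ and change signs so that $p(t_0)=-1$ for each chosen $p$. Since $\chi_p\ne0$ we have $r(p)>0$, so there is a pair with $p(s)=1$, $p(t)=-1$, and $r(s,t)=x(X_p)$. Let $S_p$ be the component of $G'[p^{-1}(1)]$ that contains $s$. Then $\Gamma(S_p)$ is an $st$-separator contained in $X_p$, so it equals $X_p$. Thus the sets $S_p$ are tight and satisfy (i).

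For two chosen separations, $-p\le q$ fails at $t_0$. So $p\le q$, $q\le p$, or $p\le-q$. If $p\le q$, then $S_p$ lies in one component of $G'[q^{-1}(1)]$. This component is either $S_q$, or is disjoint from $S_q$ and has no edge to it. The case $q\le p$ is symmetric. If $p\le-q$, then $q$ equals $-1$ on $S_p$ and $1$ on $S_q$. In all cases (ii) holds.
\end{proof}

Order $\LL\cup\{V'\}$ by inclusion to obtain a tree with root $V'$; note that $\partial V'=\emptyset$. The {\bf owner} of an element is the smallest set of the tree that contains it. For a set $P$ of the tree and $v\in F$, let $j_v(P)$ be the number of children $S$ of $P$ with $v\in\partial S$.

\begin{lemma}\label{l:tree}
The following holds.
\begin{enumerate}[(i)]
\item $f(S)$ is a positive integer for every $S\in\LL$.
\item Let $v\in F$ have owner $O$. The sets $S\in\LL$ with $v\in\partial S$, together with $O$, form a subtree with root $O$ and at least one edge. In particular $j_v(O)\ge1$, and if $j_v(P)\ge1$ then $P=O$ or $v\in\partial P$.
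\end{enumerate}
\end{lemma}

\begin{proof}
The value $x(\Gamma(S))$ and the values of the fixed elements are integers, and $\partial S\ne\emptyset$ by Lemma~\ref{l:laminar}(i). This gives (i).

By Lemma~\ref{l:laminar}(i), $v\in\partial S$ for some $S\in\LL$. For any such $S$, the set $O$ contains a node outside $S$ that is adjacent to $S$. Hence $S\subsetneq O$, by Lemma~\ref{l:laminar}(ii). Every set $P$ of the tree with $S\subs P\subsetneq O$ contains a neighbor of $v$ but not $v$, so $v\in\partial P$.
\end{proof}

\section{A 4-approximation for planar graphs (Theorem~\ref{t:planar})}\label{s:planar}

We prove Lemma~\ref{l:quarter}. Suppose to the contrary that $0<x_v<1/4$ for all $v\in F$, and consider the tree of Section~\ref{s:lp}. For a set $P$ of the tree, let $n(P)$ be the number of sets in its subtree, including $P$. We give this subtree two tokens for each free element in $P$ and one token for each element of $\partial P$, and we charge it two tokens for each of its sets. The number of tokens left is
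\[
\sigma(P)=2|P\cap F|+|\partial P|-2n(P).
\]
Since $|\LL|=|F|$, we have $\sigma(V')=-2$. We will reach a contradiction by showing that $\sigma(V')>0$.

The {\bf degree} of $v\in F$ at $P$ is $d_v(P)=j_v(P)+1$ if $v\in\partial P$, and $d_v(P)=j_v(P)$ otherwise. By Lemma~\ref{l:tree}(ii), it is positive exactly when $P$ owns $v$ or $v\in\partial P$. Define the {\bf gain} and the {\bf loss} at $P$ by
\[
g(P)=|\{v\in F:d_v(P)=1\}|,\qquad \ell(P)=\sum_{v\in F}\max\{d_v(P)-2,0\}.
\]

\begin{lemma}\label{l:rec}
If $P$ has children $S_1,\ldots,S_q$, then $\sigma(P)=\sum_{i=1}^q\sigma(S_i)-2+g(P)-\ell(P)$.
\end{lemma}

\begin{proof}
Consider $\sigma(P)-\sum_i\sigma(S_i)$. The set $P$ itself contributes $-2$. A free element owned by $P$ contributes $2-j_v(P)$, and an element of $\partial P$ contributes $1-j_v(P)$. Both quantities equal $2-d_v(P)$. Every other element contributes zero.
\end{proof}

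Planarity is used only in the following lemma.

\begin{lemma}\label{l:planar}
If $P$ has $q\ge1$ children, then $\ell(P)\le2q-2$.
\end{lemma}

\begin{proof}
Let $Y=\{v\in F:d_v(P)\ge3\}$, and assume that $Y\ne\emptyset$. The {\em sides} of $P$ are its children and, if $P\ne V'$, the set $P^*$. There are at most $q+1$ sides, and they are connected and pairwise disjoint. An element $v\in Y$ is owned by $P$ or lies in $\partial P$, so it belongs to no side. By \eqref{e:full} it is adjacent to $d_v(P)$ sides.

Contract every side to one node, and keep one edge between each $v\in Y$ and each side adjacent to it. The resulting graph on $Y$ and the sides is simple, bipartite, and planar, and it has at least four nodes. Euler's formula gives $\sum_{v\in Y}d_v(P)\le2(|Y|+q+1)-4$, which is the stated bound.
\end{proof}

By the last two lemmas, a set with at least two children has four tokens left whenever each of its children does. A leaf, however, may have only three. We show that a set with three tokens is so constrained that the shortage cannot grow. For $S\in\LL$ define
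\[
\kappa(S)=\sum_{v\in\partial S}(1-4x_v)=|\partial S|-4f(S).
\]
Each summand lies strictly between $0$ and $1$. By Lemma~\ref{l:tree}(i) and the definition of $\sigma$,
\begin{equation}\label{e:parity}
\kappa(S)\text{ is a positive integer, and }\kappa(S)\equiv\sigma(S)\pmod 2 .
\end{equation}
Furthermore, if $P\in\LL$ has children $S_1,\ldots,S_q$, then
\begin{equation}\label{e:kappa}
\kappa(P)<\sum_{i=1}^q\kappa(S_i)+g(P)\qquad\text{whenever } g(P)+\ell(P)>0 .
\end{equation}
Indeed, consider the coefficient of $1-4x_v$ in $\kappa(P)-\sum_i\kappa(S_i)$. It is $\pm1$ if $d_v(P)=1$, at most $0$ if $d_v(P)\in\{0,2\}$, and at most $-1$ if $d_v(P)\ge3$.

\begin{lemma}\label{l:tokens}
Every $P\in\LL$ has $\sigma(P)\ge3$, and if $\sigma(P)=3$ then $\kappa(P)=1$.
\end{lemma}

\begin{proof}
We use induction from the leaves. Let $S_1,\ldots,S_q$ be the children of $P$, and write $g=g(P)$ and $\ell=\ell(P)$. By \eqref{e:parity}, when $\sigma(P)=3$ it suffices to show that $\kappa(P)<3$.

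\smallskip\noindent{\em Case $q=0$.}
Here $\sigma(P)\ge|\partial P|-2=4f(P)+\kappa(P)-2\ge\kappa(P)+2$, which gives both assertions.

\smallskip\noindent{\em Case $q=1$.}
Here $\ell=0$, and $g$ is the size of the symmetric difference of $\partial P$ and $\partial S_1$. These sets are distinct, by Lemma~\ref{l:laminar}(i). If they differed in a single element $v$, then $x_v=|f(P)-f(S_1)|$ would be an integer. So $g\ge2$, and $\sigma(P)\ge\sigma(S_1)\ge3$. If $\sigma(P)=3$, then $\sigma(S_1)=3$ and $g=2$, and \eqref{e:kappa} gives $\kappa(P)<1+2$.

\smallskip\noindent{\em Case $q=2$.}
Here $\sigma(P)=\sigma(S_1)+\sigma(S_2)-2+g-\ell$ and $\ell\le2$. Assume that $\sigma(P)\le3$ and $\sigma(S_1)\le\sigma(S_2)$. Then $\sigma(S_1)=3$, so $\kappa(S_1)=1$, and $\sigma(S_2)\in\{3,4\}$.

Suppose first that $\sigma(S_2)=4$. Then $g=0$, $\ell=2$, and $\sigma(P)=3$. Since $g=0$, every element that lies in exactly one of $\partial P,\partial S_2$ lies in $\partial S_1$. Since $\ell>0$, some element of $\partial S_1$ lies in both. Hence $|\kappa(P)-\kappa(S_2)|<\kappa(S_1)=1$, so $\kappa(P)=\kappa(S_2)$. This contradicts \eqref{e:parity}.

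Thus $\sigma(S_2)=3$ and $\sigma(P)=4+g-\ell$. It follows that $\ell\ge g+1$ and $g\le1$, and \eqref{e:kappa} gives $\kappa(P)<2+g$. If $\sigma(P)<3$, then $\sigma(P)=2$ and $g=0$. In that event $\kappa(P)$ is a positive even integer less than $2$, which is impossible. So $\sigma(P)=3$ and $\kappa(P)<3$.

\smallskip\noindent{\em Case $q\ge3$.}
By Lemmas~\ref{l:rec} and~\ref{l:planar}, $\sigma(P)\ge3q-2+g-(2q-2)=q+g\ge3$. If $\sigma(P)=3$, then $q=3$, $g=0$, $\ell=4$, and each child has three tokens left. Now \eqref{e:kappa} gives $\kappa(P)<3$.
\end{proof}

The root has $q\ge1$ children. Lemmas~\ref{l:rec}, \ref{l:planar}, and~\ref{l:tokens} give $\sigma(V')\ge3q-2-(2q-2)=q>0$, contradicting $\sigma(V')=-2$. Lemma~\ref{l:quarter} and Theorem~\ref{t:planar} follow.

\medskip

The value $1/4$ in Lemma~\ref{l:quarter} cannot be increased, even when $k=u=1$. Let $H$ be the plane graph with nodes $a_i,b_i,m_i$, $i\in\mathbb Z_5$, constructed as follows.
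\begin{itemize}
\item Start with the prism that has edges $a_ia_{i+1}$, $b_ib_{i+1}$, and $a_ib_i$.
\item In each face $a_ia_{i+1}b_{i+1}b_i$, add the node $m_i$ and join it to $a_i$ and $b_{i+1}$.
\end{itemize}
Let $G$ be the node-face incidence graph of $H$, which is planar. The faces are the terminals, every pair has requirement $1$, and all edge elements are fixed. The free elements are the nodes of $H$. A set $X$ of them separates two terminals if and only if $H[X]$ contains a cycle. Indeed, a cycle separates the faces inside it from those outside it. If $H[X]$ is a forest, then the duals of the other edges connect all faces, and each of these edges has an end outside $X$.

Thus the residual polytope is given by $0\le x\le1$ and by $x(C)\ge1$ for every cycle $C$ of $H$. Since $H$ has no triangle, the vector with all coordinates $1/4$ is feasible, and it satisfies the constraints of all $4$-cycles with equality. These equations have no other solution. The three paths of length two from $a_i$ to $b_{i+1}$ force $x_{a_{i+1}}=x_{b_i}=x_{m_i}$. With $y_i=x_{a_i}+x_{a_{i+1}}$, the equations then read $y_i+y_{i+1}=1$. As $5$ is odd, $y_i=1/2$ and hence $x_{a_i}=1/4$ for all $i$. So this vector is an extreme point.

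\section{A constant approximation for minor-free graphs (Theorem~\ref{t:minor})}\label{s:minor}

Lemma~\ref{l:planar} fails in general minor-closed classes. For example, $K_{3,n}$ has no $K_5$ minor, so arbitrarily many free nodes can be adjacent to the same three sides. We deal with nodes that are adjacent to few sides by moving their cost to their edges. Sparsity then controls the remaining nodes.

For a node element $v$, let $\delta(v)$ be the set of edge elements adjacent to $v$ in $G'$. If $x$ is feasible and $X$ is an $st$-separator with $x(X)=r(s,t)$, then
\begin{equation}\label{e:swap}
x(X\cap\delta(v))\le x_v .
\end{equation}
The reason is that every $st$-path through an element of $\delta(v)$ passes through $v$, so $(X\sem\delta(v))\cup\{v\}$ is also an $st$-separator.

The algorithm maintains a {\bf price} $w_v$ for each free element. Initially $w_v=18\gamma c_v$ for node elements and $w_e=6c_e$ for edge elements. While $F\ne\emptyset$, it computes an extreme point $x$ of the residual polytope that minimizes $\sum_{v\in F}w_vx_v$ and, subject to this, minimizes $x(F)$. It then performs the first of the following steps that is available.
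\begin{enumerate}
\item Delete a free element of value $0$.
\item Fix and buy a free node element $v$ with $x_v\ge1/(18\gamma)$.
\item Fix and buy a free edge element $e$ with $x_e\ge1/6$. Also buy each end of $e$ that was fixed in Step~4.
\item Take a free node element $v$ with $x(\delta(v))\le3\gamma x_v$. Fix it without buying it, and add $6c_v$ to the price of every $e\in\delta(v)$.
\end{enumerate}
At the end it returns the bought elements. We will prove the following.

\begin{lemma}\label{l:step}
If $G$ is $\gamma$-sparse and $F\ne\emptyset$, then one of the four steps is available.
\end{lemma}

Theorem~\ref{t:minor} follows from Lemma~\ref{l:step} and the next lemma, since each step removes an element from $F$. If $\gamma$ is not given, we try every value up to $|V|$ and keep the cheapest solution among the runs that finish.

\begin{lemma}\label{l:cost}
As long as a node element $v$ is free, all elements of $\delta(v)$ are free. If the algorithm reaches $F=\emptyset$, then its output is feasible and costs at most $18\gamma\,\lp$.
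\end{lemma}

\begin{proof}
Suppose that Step~3 fixes an edge element $e$ with a free end $v$. Prices are nonnegative and $x(F)$ is minimized, so $x_e$ cannot be lowered. Hence $e$ lies in a separator whose constraint holds with equality. By \eqref{e:swap}, $x_v\ge x_e\ge1/6$. Then Step~2 was available, a contradiction. This proves the first assertion.

After each step, the restriction of $x$ to the remaining free elements is feasible, so at the end the fixed elements form a feasible solution. A fixed element that was not bought is a node element with no fixed edge element adjacent to it. It lies on no path between terminals and can be omitted.

Consider the minimum price of a point in the residual polytope. Initially it is at most $18\gamma\,\lp$, and Step~1 does not increase it. Step~2 pays $c_v\le w_vx_v$, and Step~3 pays at most $w_e/6\le w_ex_e$. In both steps the minimum price drops by at least the amount paid. Step~4 pays nothing, and it changes the price of $x$ by $6c_vx(\delta(v))-18\gamma c_vx_v\le0$.
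\end{proof}

It remains to prove Lemma~\ref{l:step}. Suppose that no step is available. Then $0<x_v<1/6$ for all $v\in F$, and we can use the tree of Section~\ref{s:lp}. Let $L$ be the number of minimal sets of $\LL$, and let $U$ be the set of free node elements. For $v\in U$, let $\beta(v)$ be the maximum number of pairwise disjoint sets in $\LL$ that do not contain $v$ but contain a neighbor of $v$ in $G$. We first show that $\beta(v)$ is large for every $v\in U$.

\begin{lemma}\label{l:beta}
Every $v\in U$ has $x(\delta(v))\le(\beta(v)+1)x_v$. Consequently, $\beta(v)\ge3\gamma$.
\end{lemma}

\begin{proof}
Let $e\in\delta(v)$. By Lemma~\ref{l:cost} it is free, so $e\in\partial S$ for some $S\in\LL$. For any such $S$, one end of $e$ is in $S$ and the other is in $S^*$, by \eqref{e:full}.

Let $O$ be the owner of $v$. If $v\in S$, then $O\subs S$ and $e\in\partial O$. The elements of $\delta(v)\cap\partial O$ have total value at most $x_v$, by \eqref{e:swap}.

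For every other $e\in\delta(v)$, choose a maximal $S_e\in\LL$ with $e\in\partial S_e$. Then $v\in S_e^*$, and the other end of $e$ is in $S_e$. Suppose that $S_e\subsetneq S_{e'}$ for two such elements. Then $e$ has a neighbor in $S_{e'}$, and $e\notin\partial S_{e'}$ by maximality, so $e\in S_{e'}$. This is impossible, since $e$ is adjacent to $v\in S_{e'}^*$. Hence distinct sets $S_e$ are disjoint, and there are at most $\beta(v)$ of them. By \eqref{e:swap}, the elements that choose the same set have total value at most $x_v$. This proves the inequality.

Since Step~4 is not available, $x(\delta(v))>3\gamma x_v$. Thus $\beta(v)+1>3\gamma$, and both sides are integers.
\end{proof}

\begin{lemma}\label{l:minor}
$\sum_{v\in U}\beta(v)\le6\gamma L$.
\end{lemma}

\begin{proof}
Choose one terminal in each minimal set of $\LL$, and let $R$ be the set of these $L$ terminals. For every $S\in\LL$, the set $S\cap V$ is connected in $G$. Let $W$ be the union of these sets. We give each node of $W\sem R$ a pointer to a neighbor in $G$, so that for every $S\in\LL$, the pointers lead from any node of $S\cap V$ to $R$ without leaving $S$. To do so, process $\LL$ from the leaves upward. When $S$ is reached, the nodes of $S\cap V$ that belong to $R$ or already have a pointer form a nonempty set. A breadth-first search from this set in $G[S\cap V]$ assigns pointers to the other nodes.

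For $a\in W$, let $\pi(a)$ be the first node of $U\cup R$ on the pointer path that starts at $a$. Put $\pi(v)=v$ also for $v\in U\sem W$. The sets $\pi^{-1}(b)$, $b\in U\cup R$, are disjoint and connected in $G$. Contracting them gives a simple minor of $G$ on $U\cup R$.

Let $v\in U$, and let $S_1,\ldots,S_{\beta(v)}$ be sets as in the definition of $\beta(v)$. Choose a neighbor $a_i\in S_i$ of $v$ in $G$. Since $\pi(a_i)\in S_i$, the nodes $\pi(a_i)$ are distinct from each other and from $v$. So $v$ has degree at least $\beta(v)$ in the minor. Sparsity and Lemma~\ref{l:beta} give
\[
\sum_{v\in U}\beta(v)\le2\gamma(|U|+L)\le\frac23\sum_{v\in U}\beta(v)+2\gamma L ,
\]
and the lemma follows.
\end{proof}

A token count gives a bound in the opposite direction.

\begin{lemma}\label{l:frac}
$3\sum_{v\in U}x_v\beta(v)>L$.
\end{lemma}

\begin{proof}
Each $v\in F$ gives to each set $P$ of the tree the amount
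\[
\tau_v(P)=
\begin{cases}
1-3x_vj_v(P) & \text{if $P$ owns } v,\\
3x_v(1-j_v(P)) & \text{if } v\in\partial P,\\
0 & \text{otherwise.}
\end{cases}
\]
These amounts may be negative. A set $S$ with $v\in\partial S$ accounts for $3x_v$ in $\tau_v(S)$ and for $-3x_v$ at its parent. Hence $\sum_P\tau_v(P)=1$, and $|F|=|\LL|$ tokens are distributed in total. If $P$ owns $o(P)$ free elements and has children $S_1,\ldots,S_q$, then by Lemma~\ref{l:tree} it receives the integer amount
\[
\tau(P)=o(P)+3\Big(f(P)-\sum_{i=1}^q f(S_i)\Big).
\]

A minimal set of $\LL$ receives at least $3$ tokens.

A set $P\in\LL$ with exactly one child $S$ receives at least one token. Indeed, $j_v(P)\le1$ gives $\tau_v(P)\ge0$ for all $v$. The sets $\partial P$ and $\partial S$ are distinct, and $\tau_v(P)>0$ for each $v$ in their symmetric difference.

Now let $P$ be the root or a set with at least two children. An edge element $e$ has at most two neighbors, so $j_e(P)\le2$. If $e\in\partial P$, then one of its neighbors is in $P^*$, so $j_e(P)\le1$. As $x_e<1/6$, we get $\tau_e(P)\ge0$. A node element $v\in U$ has $\tau_v(P)\ge-3x_v\max\{j_v(P)-1,0\}$. The sum of $\max\{j_v(P)-1,0\}$ over all $P$ is one less than the number of leaves of the rooted subtree in Lemma~\ref{l:tree}(ii). These leaves are pairwise disjoint sets $S$ with $v\in\partial S$. Each contains an element of $\delta(v)$. Being connected and containing a terminal, it also contains the other end of that edge. So there are at most $\beta(v)$ leaves.

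Let $D$ be the number of sets in $\LL$ with exactly one child. We have shown that
\[
|\LL|\ge3L+D-3\sum_{v\in U}x_v\beta(v).
\]
At most $L-1$ sets of $\LL$ have two or more children, so $|\LL|\le2L+D-1$. The lemma follows.
\end{proof}

Since Step~2 is not available, $x_v<1/(18\gamma)$ for all $v\in U$. Lemma~\ref{l:minor} then gives $3\sum_{v\in U}x_v\beta(v)\le L$, contradicting Lemma~\ref{l:frac}. This proves Lemma~\ref{l:step} and Theorem~\ref{t:minor}.

\end{document}
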